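\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\en}{\mathsf{e}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Analyticity of self-diffusion in the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The self-diffusion matrix of a tagged particle in the symmetric exclusion process has been known since 2001 to be an infinitely differentiable function of the density $\rho$. It is shown here to be real analytic on $[0,1)$ for every finite range jump law in every dimension $d\geq3$. The proof separates the density from the geometry of the lattice and confines a spectrum of resonances that does not depend on the density. This gives an explicit domain of holomorphy. For nearest neighbor jumps the power series in $\rho$ converges on all of $[0,1]$ when $d\geq4$, and for $\rho<0.968$ when $d=3$. For $d\geq 3$ the expansion in the density of vacancies is Borel summable. In two dimensions the weaker property of quasi-analyticity is established.
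\end{abstract}

\section{Introduction}
\label{introduction}

The motion of a marked particle in a lattice gas with hard core exclusion is a basic model for tracer diffusion in crystals and other crowded media. Its diffusion matrix enters the hydrodynamic equations for mixtures of colored particles \cite{Quastel} and for active lattice gases \cite{Erignoux}. No closed formula for it is known, and in practice it is replaced by approximations built from its behavior at low and high density \cite{NK}, \cite{MJB}. This paper addresses the question of whether the underlying expansions converge and represent the diffusion matrix.

Let $p$ be a finitely supported probability on $\Z^d$ with $p(-z)=p(z)$ and $p(0)=0$, whose support generates $\Z^d$. We exclude nearest neighbor jumps in $d=1$, for which the tagged particle is subdiffusive \cite{Arratia}. Each particle attempts the jump $z$ at rate $p(z)$, and jumps onto occupied sites are suppressed. Seen from the tagged particle, the other particles form a configuration $\eta\in\{0,1\}^{\Z^d_*}$, where $\Z^d_*=\Z^d\setminus\{0\}$. We start $\eta$ from the Bernoulli product measure of density $\rho$, with expectation $\mathbb{E}_\rho$. The rescaled position of the tagged particle converges to a Brownian motion with covariance $\mathbf{D}(\rho)$, see \cite{KV}. Fix $\xi\in\mathbb{R}^d$ and put $D(\rho)=\xi\cdot\mathbf{D}(\rho)\xi$; statements about $D$ pass to $\mathbf{D}$ by polarization. Our starting point is the variational formula \cite{Spohn}, \cite{LOV}
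\begin{equation}
\label{variational}
\begin{split}
D(\rho)=\inf_F\Big\{&\sum_z p(z)\,\mathbb{E}_\rho\big[(1-\eta_z)\big(\xi\cdot z+F(\tau_z\eta)-F(\eta)\big)^2\big]\\
&+\sum_{\{x,y\}\subset\Z^d_*}p(x-y)\,\mathbb{E}_\rho\big[\big(F(\eta^{xy})-F(\eta)\big)^2\big]\Big\}.
\end{split}
\end{equation}
Here $F$ depends on finitely many sites, $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged, $(\tau_z\eta)_x=\eta_{x+z}$ for $x\neq-z$, and $(\tau_z\eta)_{-z}=\eta_z$. At the endpoints $D(0)=\sum_zp(z)(\xi\cdot z)^2$ and $D(1)=0$.

Formula \eqref{variational} is a conductivity problem of infinite contrast, because the coefficient $1-\eta_z$ vanishes when the tagged particle is blocked. We treat it with the idea used by Lipton and Viator \cite{LV} for Bloch waves in high contrast crystals. They separate the contrast from the geometry by means of a resonance spectrum, which compares the energies of a field in the two phases. An inequality between these energies, uniform in the quasi-momentum, keeps the poles of the solution operator away from the point of expansion and yields an explicit radius of convergence. In the present setting the density takes the place of the contrast, and the degree in an expansion in orthogonal polynomials takes the place of the quasi-momentum. The geometric condition of \cite{LV}, a buffer around each inclusion, is replaced by transience of the random walk.

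We find that for $d\geq3$ the resonances of all degrees lie in a bounded interval $[0,\kappa]$, see Theorem \ref{resonancebound}. It follows that $D$ is holomorphic in
\begin{equation}
\label{Omega}
\Omega=\Big\{\rho\in\mathbb{C}:\ |\rho|+\frac{\kappa-1}{\kappa+1}\,|1-\rho|<1\Big\},
\end{equation}
an open set that contains $[0,1)$ and the disk $|\rho|<\min\{1,1/\kappa\}$, see Theorems \ref{analytic} and \ref{series}. For nearest neighbor jumps $\kappa$ is at most twice the expected number of returns of simple random walk to the origin. The power series in $\rho$ then converges at every physical density if $d\geq4$, and up to $\rho=0.968$ if $d=3$, see Corollary \ref{nearest}. At $\rho=1$ we prove Borel summability, see Theorem \ref{borel}.

Two questions are left open. We do not decide whether the series at $\rho=1$ converges. We also do not prove analyticity for $d\leq2$. There we obtain bounds on all derivatives, and for $d=2$ these place $D$ in a quasi-analytic class on $[0,1)$, see Theorem \ref{lowdim}.

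The study of the regularity of $D$ goes back to Varadhan \cite{Varadhan}, who proved Lipschitz continuity for $d\geq3$. Landim, Olla and Varadhan \cite{LOV} proved that $D\in C^\infty[0,1]$ in every dimension and gave a recursive method for computing its Taylor coefficients at the endpoints. The first order terms are evaluated in \cite{MJB}. To our knowledge \cite{LOV} has remained the strongest result, and analyticity was not known on any interval of densities. For static random media, Duerinckx and Gloria \cite{DG} prove analyticity of homogenized coefficients in a Bernoulli parameter under uniform ellipticity, a hypothesis that fails in \eqref{variational}. Infinite differentiability is proved for the diffusivity of the percolation cluster in \cite{GuZhao} and for the bulk diffusion of continuum particle systems in \cite{GGMN}. Continuation in the contrast, on which \cite{LV} builds, originates in \cite{Bergman}, \cite{Milton} and \cite{GP}, and was carried to infinite contrast for separated inclusions in \cite{Bruno}.

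Several of our tools come from earlier work. The expansion in orthogonal polynomials and the estimate of Lemma \ref{graded} are those of \cite{LOV}, \cite{LOV2}. Transience is used to control local terms in \cite{Varadhan} and \cite{SVY}. Continued fractions in the degree appear in \cite{LQSY}. Lemma \ref{onebody} is a lattice form of the Hoffmann-Ostenhof inequalities \cite{HO}, and section \ref{derivationlow} uses the exponential weights of Combes and Thomas \cite{CT}. The versions needed here are proved in full.

We proceed in the following order. Section \ref{hilbert} introduces the resonances and two representation formulas, and section \ref{complex} extends the problem to complex densities. The main theorems are stated in section \ref{radius}. The resonances are located for general jump laws in section \ref{general}, and explicit constants for nearest neighbor jumps are given in section \ref{nn}. Sections \ref{derivation} through \ref{derivationlow} contain the proofs of the main theorems.

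\section{Hilbert space setting, resonances and representation formulas}
\label{hilbert}

Throughout, $c=1-\rho$ is the density of vacancies. A pair $\{x,y\}\subset\Z^d_*$ with $p(x-y)>0$ is called an edge, and sums over $\{x,y\}$ run over edges. The resulting graph is connected. Indeed, if $z$ and $z'\neq-z$ lie in the support of $p$, then the path $z,z+z',z'$ avoids the origin, and $z$ is joined to $-z$ through a third point of the support. So every path through the origin can be rerouted.

For $n\geq1$ let $\F_n$ be the space of square summable complex functions of the sets $A\subset\Z^d_*$ with $|A|=n$, and let $\F_{\leq N}=\F_1\oplus\cdots\oplus\F_N$. We call $n$ the degree and write $f_n$ for the component of $f$ in $\F_n$. Permutations of $\Z^d_*$ act unitarily on these spaces. We use the transpositions $\sigma_{xy}$ and the permutations $s_z$ given by $s_z(x)=x-z$ for $x\neq z$ and $s_z(z)=-z$. Set
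\begin{equation}
\label{energy}
\nabla_{xy}f=f\circ\sigma_{xy}-f,\qquad \nabla_zf=f\circ s_z-f,\qquad
\E(f)=\sum_{\{x,y\}}p(x-y)\|\nabla_{xy}f\|^2.
\end{equation}
Then $\E(f)=\langle Hf,f\rangle$, where $H=-2\sum_{\{x,y\}}p(x-y)\nabla_{xy}$ preserves the degree and satisfies $0\leq H\leq4n$ on $\F_n$. For $\lambda>0$ put $H_\lambda=H+\lambda$ and $\E_\lambda(f)=\langle H_\lambda f,f\rangle$.

For $n\geq0$ let $\K_n$ be the space of functions $g(z,A)$, where $p(z)>0$, $z\notin A$ and $|A|=n$, with norm $\|g\|^2=\sum p(z)|g(z,A)|^2$. The gradient associated with the tagged particle splits into two parts, $U:\F_n\to\K_n$ and $V:\F_n\to\K_{n-1}$, defined by
\begin{equation}
\label{UV}
Uf(z,A)=\nabla_zf(A),\qquad Vf(z,A)=\nabla_zf(A\cup\{z\}).
\end{equation}
They extend to maps from $\F_{\leq N}$ into $\oplus_n\K_n$, and
\begin{equation}
\label{UVnorm}
\|Uf\|^2+\|Vf\|^2=\sum_zp(z)\|\nabla_zf\|^2\leq4\|f\|^2.
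\end{equation}
Define $\ell\in\K_0$ by $\ell(z,\emptyset)=\xi\cdot z$, so that $\|\ell\|^2=D(0)$. None of $H$, $U$, $V$, $\ell$ depends on the density.

For $0<\rho<1$ introduce the truncations
\begin{equation}
\label{truncation}
D_{N,\lambda}(\rho)=\min_{f\in\F_{\leq N}}\Big\{\E_\lambda(f)+\|\sqrt{c}\,(\ell+Uf)+\sqrt{\rho}\,Vf\|^2\Big\},\qquad D_N=\lim_{\lambda\downarrow0}D_{N,\lambda}.
\end{equation}
For $N=0$ this means $D_0=c\|\ell\|^2$.

\begin{lemma}
\label{limit}
For $0<\rho<1$, $D_{N,\lambda}(\rho)$ decreases to $D(\rho)$ as $N\uparrow\infty$ and $\lambda\downarrow0$.
\end{lemma}
\begin{proof}
The products $\Psi_A=\prod_{x\in A}(\rho-\eta_x)/\sqrt{c\rho}$ form an orthonormal basis for $\mathbb{E}_\rho$. Up to an irrelevant constant, the trial functions in \eqref{variational} are the finite sums $F=\sum_{A\neq\emptyset}f(A)\Psi_A$. The coefficients of $F(\eta^{xy})$ are $f\circ\sigma_{xy}$ and those of $F(\tau_z\eta)$ are $f\circ s_z$. On functions of $\eta_z$, multiplication by $1-\eta_z$ is the orthogonal projection onto the unit vector $\sqrt c+\sqrt\rho\,\Psi_{\{z\}}$. Hence
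$$
\mathbb{E}_\rho\Big[(1-\eta_z)\Big|\sum_Ag(A)\Psi_A\Big|^2\Big]=\sum_{A\not\ni z}\big|\sqrt c\,g(A)+\sqrt\rho\,g(A\cup\{z\})\big|^2.
$$
So the functional in \eqref{variational} equals the one in \eqref{truncation} with $\lambda=0$. The latter is continuous on $\F_{\leq N}$, where finitely supported functions are dense, and it does not increase when $f$ is replaced by its real part.
\end{proof}

We now give two formulas for $D_{N,\lambda}$. For numbers $\alpha,\beta$ with $\alpha^2=c$ and $\beta^2=\rho$ define on $\F_{\leq N}$ the operator
\begin{equation}
\label{T}
T_N=H_\lambda+(\alpha U^*+\beta V^*)(\alpha U+\beta V),
\end{equation}
and put $w=V^*\ell\in\F_1$.

\begin{theorem}{\rm Representation formulas.}
\label{representation}
For $0<\rho<1$ and $N\geq1$,
\begin{equation}
\label{resolventformula}
D_{N,\lambda}(\rho)=c\|\ell\|^2-c\rho\,\langle T_N^{-1}w,w\rangle.
\end{equation}
Moreover $D_{N,\lambda}(\rho)=c\langle Y_0\ell,\ell\rangle$, where the operators $Y_n$ on $\K_n$ are given by $Y_N=I$ and, for $n=N,\ldots,1$,
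\begin{equation}
\label{fraction}
S_n=H_\lambda+c\,U^*Y_nU\ \hbox{ on }\F_n,\qquad X_n=VS_n^{-1}V^*,\qquad Y_{n-1}=(I+\rho X_n)^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
Take $\alpha,\beta>0$. Since $Uf$ is orthogonal to $\ell$, the functional in \eqref{truncation} is $c\|\ell\|^2+2\alpha\beta\Re\langle f,w\rangle+\langle T_Nf,f\rangle$. This gives \eqref{resolventformula}. The same functional can be written as
$$
\|\alpha\ell+\beta Vf_1\|^2+\sum_{n=1}^N\big(\E_\lambda(f_n)+\|\alpha Uf_n+\beta Vf_{n+1}\|^2\big),\qquad f_{N+1}=0.
$$
For a positive invertible operator $S$ one has
$$
\min_f\big\{\langle Sf,f\rangle+\|g+\beta Vf\|^2\big\}=\langle(I+\rho VS^{-1}V^*)^{-1}g,g\rangle.
$$
Minimizing over $f_N,f_{N-1},\ldots,f_1$ in turn gives \eqref{fraction}.
\end{proof}

The {\em resonance operators} are $R_n=VH_\lambda^{-1}V^*$ on $\K_{n-1}$. Their spectra compare the two energies $\|Vf\|^2$ and $\E_\lambda(f)$ in degree $n$. If the second term of $S_n$ is dropped, a resonance $\mu$ produces a pole of $Y_{n-1}$ at $\rho=-1/\mu$. All the resonances lie in $[0,\kappa]$, where
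\begin{equation}
\label{kappa}
\kappa=\sup_{n\geq1}\ \sup_{0\neq f\in\F_n}\frac{\|Vf\|^2}{\E(f)}\in(0,\infty].
\end{equation}
By orthogonality of the degrees, $\|Vf\|^2\leq\kappa\,\E(f)$ on every $\F_{\leq N}$.

\section{Self-Diffusion for Complex Density}
\label{complex}

The operator \eqref{T} makes sense for complex $\rho$ and any choice of the square roots $\alpha,\beta$.

\begin{lemma}
\label{holomorphic}
The set of $\rho\in\mathbb{C}$ for which $T_N$ is invertible is open and does not depend on the choice of roots. On this set the right side of \eqref{resolventformula} is a holomorphic function of $\rho$.
\end{lemma}
\begin{proof}
Consider the operator
$$
\widetilde T_N=H_\lambda+c\,U^*U+\rho V^*V+c\rho\,U^*V+V^*U,
$$
which is a polynomial in $\rho$. The term $U^*V$ lowers the degree by one and $V^*U$ raises it by one. If $c\rho\neq0$, then $\widetilde T_N=M^{-1}T_NM$, where $M$ multiplies $\F_n$ by $(\alpha\beta)^n$. If $c\rho=0$, then $\widetilde T_N$ is block triangular and $T_N$ is its diagonal part, which is positive and invertible. In both cases the two operators are invertible together, and their inverses have the same compression to $\F_1$.
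\end{proof}

For $\rho\in\mathbb{C}\setminus[1,\infty)$ write $1-\rho=|1-\rho|e^{2i\varphi}$ with $|\varphi|<\pi/2$, and define
\begin{equation}
\label{q}
q(\rho)=\frac{|1-\rho|+|\rho|-1}{|1-\rho|-|\rho|+1}\geq0.
\end{equation}
This function vanishes exactly on $[0,1)$. The next theorem shows that all the coercivity lost by leaving that interval is carried by $\|Vf\|^2$.

\begin{theorem}
\label{coercive}
For $\rho\in\mathbb{C}\setminus[1,\infty)$ and $f\in\F_{\leq N}$,
\begin{equation}
\label{coercivity}
\Re\big(e^{-i\varphi}\langle T_Nf,f\rangle\big)\geq\cos\varphi\,\big(\E_\lambda(f)-q(\rho)\|Vf\|^2\big).
\end{equation}
\end{theorem}
\begin{proof}
Put $r=|\rho|$ and $s=|c|$. Changing the signs of both roots does not change $T_N$, so we may take $\alpha=\sqrt s\,e^{i\varphi}$. The left side of \eqref{coercivity} equals
$$
\cos\varphi\,\big(\E_\lambda(f)+s\|Uf\|^2\big)+2\sqrt s\,(\Re\beta)\Re\langle Uf,Vf\rangle+\Re(e^{-i\varphi}\rho)\|Vf\|^2.
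$$
Completing the square in $Uf$ bounds it below by $\cos\varphi\,(\E_\lambda(f)-q'\|Vf\|^2)$, where
$$
q'=\frac{2(\Re\beta)^2-2\cos\varphi\,\Re(e^{-i\varphi}\rho)}{2\cos^2\varphi}.
$$
From $\beta^2=\rho=1-se^{2i\varphi}$ we get
$$
2(\Re\beta)^2=r+\Re\rho,\qquad 2\cos\varphi\,\Re(e^{-i\varphi}\rho)=\Re\rho+\cos2\varphi-s,
$$
and the law of cosines gives $2\cos^2\varphi=1+\cos2\varphi=(1+s+r)(1+s-r)/(2s)$. Therefore
$$
q'=\frac{1+r+s}{1+\cos2\varphi}-1=\frac{2s}{1+s-r}-1=q(\rho).
$$
\end{proof}

We record the shape of the sublevel sets of $q$. For $t>0$ and $m=(1-t)/(1+t)\in(-1,1)$,
\begin{equation}
\label{sublevel}
\{q<t\}=\{|\rho|+m|1-\rho|<1\}=\Big\{1-se^{i\psi}:\ 0<s<\frac{2(\cos\psi-m)}{1-m^2}\Big\}.
\end{equation}
The first equality is a rearrangement of \eqref{q}. The second follows by squaring $|\rho|<1-ms$; this step is reversible because $ms<1$ on the last set. So these sets are open and connected, and $\cos\varphi$ is bounded away from zero on each of them. The set \eqref{Omega} is $\Omega=\{q<1/\kappa\}$. Finally, for fixed $|\rho|<1$ the quotient \eqref{q} increases with $|1-\rho|$, which is at most $1+|\rho|$. Hence
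\begin{equation}
\label{qdisk}
q(\rho)\leq|\rho|\quad\hbox{for }|\rho|<1.
\end{equation}

\section{Radius of Convergence and Error Estimates}
\label{radius}

In the first four theorems $d\geq3$, so that $\kappa<\infty$ by Theorem \ref{resonancebound} below.

\begin{theorem}{\rm Domain of analyticity.}
\label{analytic}
Let $d\geq3$. The function $D$ extends from $[0,1)$ to a holomorphic function on the set $\Omega$ given by \eqref{Omega}, and there
\begin{equation}
\label{bound}
|D(\rho)-(1-\rho)D(0)|\leq\frac{\kappa\,|\rho(1-\rho)|}{(1-\kappa q(\rho))\cos\varphi}\,D(0).
\end{equation}
In particular the self-diffusion matrix is real analytic on $[0,1)$.
\end{theorem}

\begin{theorem}{\rm Convergence of the low density series.}
\label{series}
Let $d\geq3$ and $r^*=\min\{1,1/\kappa\}$. The Taylor series $\sum_ja_j\rho^j$ of $D$ at $\rho=0$ has the following properties.
\begin{enumerate}
\item It converges to $D(\rho)$ for $|\rho|<r^*$.
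\item For $|\rho|<r<r^*$ and $n\geq1$,
$$
\Big|D(\rho)-\sum_{j=0}^na_j\rho^j\Big|\leq\frac{\sqrt2\,\kappa r(1+r)}{1-\kappa r}\,\frac{|\rho|^{n+1}}{r^n(r-|\rho|)}\,D(0).
$$
\item If $\kappa<1$, then $\sum_j|a_j|<\infty$ and the series represents $D$ on all of $[0,1]$.
\end{enumerate}
\end{theorem}

The truncations converge geometrically at every density, whatever the size of $\kappa$.

\begin{theorem}{\rm Error estimate for the continued fraction.}
\label{truncationerror}
For $d\geq3$, $0<\rho<1$ and $N\geq0$,
$$
\Big(1-\Big(\frac{\kappa\rho}{1+\kappa\rho}\Big)^{N+1}\Big)D_N(\rho)\leq D(\rho)\leq D_N(\rho).
$$
\end{theorem}

The set $\Omega$ has a corner at $\rho=1$. Close to that point the corner can be opened to any angle less than $2\pi$.

\begin{theorem}{\rm Borel summability of the high density series.}
\label{borel}
Let $d\geq3$. There are real numbers $b_j$ with the following property. For every $\psi_0<\pi$ there are $r_0>0$ and $C$ such that $c\mapsto D(1-c)$ extends holomorphically to $\Sigma=\{0<|c|<r_0,\ |\arg c|<\psi_0\}$ and
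\begin{equation}
\label{gevrey}
\Big|D(1-c)-\sum_{j=1}^{n-1}b_jc^j\Big|\leq C^{n}n!\,|c|^n\quad\hbox{for }c\in\Sigma,\ n\geq1.
\end{equation}
Consequently $B(t)=\sum_{j\geq1}b_jt^j/j!$ converges near $t=0$, continues analytically along $t>0$, and for all small $c>0$
$$
D(1-c)=\frac1c\int_0^\infty e^{-t/c}B(t)\,dt.
$$
\end{theorem}

Without transience we obtain the following.

\begin{theorem}{\rm Estimates in low dimensions.}
\label{lowdim}
\begin{enumerate}
\item For every $d\geq1$ there is a $C$ such that $|D^{(n)}(\rho)|\leq C^{n+1}(n!)^3$ for $0\leq\rho\leq1$ and $n\geq0$.
\item For $d=2$ and $\rho_1<1$ there is a $C$ such that
\begin{equation}
\label{denjoy}
|D^{(n)}(\rho)|\leq C^{n+1}\,n!\,(\log(n+2))^n\quad\hbox{for }0\leq\rho\leq\rho_1,\ n\geq0.
\end{equation}
\end{enumerate}
\end{theorem}

By Denjoy's theorem \cite{Denjoy}, two functions that satisfy bounds of the form \eqref{denjoy} on an interval and have the same Taylor series at one point coincide. In this sense the low density series determines $D$ in two dimensions as well.

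\section{Location of the Resonances for General Jump Laws}
\label{general}

The estimates in all degrees reduce to estimates for a single random walk. Let $P$ be the symmetric Markov kernel on $\Z^d_*$ with $P(x,y)=p(x-y)$ for $x\neq y$ and $P(x,x)=p(x)$. Its energy is
$$
\en(u)=\sum_{\{x,y\}}p(x-y)|u(x)-u(y)|^2=\langle(I-P)u,u\rangle.
$$
Let $\chi_x$ denote multiplication by the indicator of $\{A:x\in A\}$.

\begin{lemma}
\label{onebody}
For $f\in\F_n$ put $u(x)=\|\chi_xf\|$. Then $\sum_xu(x)^2=n\|f\|^2$ and
\begin{equation}
\label{three}
\|Vf\|^2\leq4\sum_zp(z)u(z)^2,\qquad \en(u)\leq\tfrac12\E(f),\qquad (I-P)u\leq\tfrac12\|Hf\|.
\end{equation}
\end{lemma}
\begin{proof}
The identity holds because $\sum_x\chi_x=n$ on $\F_n$. Since $z\in A$ if and only if $-z\in s_zA$, we have $\|\chi_z\nabla_zf\|\leq u(-z)+u(z)$. The first inequality now follows from $\|Vf\|^2=\sum_zp(z)\|\chi_z\nabla_zf\|^2$ and the symmetry of $p$.

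Next, $\|\chi_x(f\circ\sigma_{xy})\|=u(y)$. The function $|\nabla_{xy}f|$ is invariant under $\sigma_{xy}$ and vanishes unless $A$ contains exactly one of $x,y$. Thus
$$
|u(y)-u(x)|^2\leq\|\chi_x\nabla_{xy}f\|^2=\tfrac12\|\nabla_{xy}f\|^2,
$$
which gives the second inequality.

For the third, a transposition that fixes $x$ commutes with $\chi_x$, so its contribution to $\langle Hf,\chi_xf\rangle$ is nonnegative. Keeping only the edges at $x$,
$$
\tfrac12\|Hf\|\,u(x)\geq\sum_{y\neq0}p(x-y)\Re\langle f-f\circ\sigma_{xy},\chi_xf\rangle\geq u(x)\sum_{y\neq0}p(x-y)\big(u(x)-u(y)\big).
$$
Divide by $u(x)$. If $u(x)=0$, then $(I-P)u(x)\leq0$ and there is nothing to prove.
\end{proof}

Given $u\in\ell^2(\Z^d_*)$, extend it to $\Z^d$ by $u(0)=u(z_0)$, where $z_0$ is a fixed point of the support of $p$. The punctured graph is connected, so the bonds at the origin add at most $C\en(u)$ to the energy. As the support of $p$ generates $\Z^d$, the nearest neighbor energy of the extension is also at most $C\en(u)$. For $d\geq3$ the Sobolev inequality on $\Z^d$ therefore gives
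\begin{equation}
\label{sobolev}
\|u\|_\infty^2\leq\|u\|_{2^*}^2\leq C\en(u),\qquad 2^*=2d/(d-2).
\end{equation}
For $d=2$ we use Fourier inversion, the Cauchy--Schwarz inequality and the bound $\int_{[-\pi,\pi]^2}(|k|^2+t^{-1})^{-1}dk\leq C\log t$ to get
\begin{equation}
\label{planar}
\|u\|_\infty^2\leq C\log t\,\big(\en(u)+t^{-1}\|u\|_2^2\big),\qquad t\geq2.
\end{equation}

\begin{theorem}
\label{resonancebound}
Let $d\geq3$. Then
\begin{equation}
\label{kappabound}
\kappa\leq2\sup_{0\neq u\in\ell^2(\Z^d_*)}\frac{\sum_zp(z)|u(z)|^2}{\en(u)}<\infty.
\end{equation}
Moreover, for every $\delta>0$ there is a $C_\delta$, independent of $n$, such that
\begin{equation}
\label{compact}
\|Vf\|\leq\delta\,\E(f)^{1/2}+C_\delta\|Hf\|\quad\hbox{for }f\in\F_n.
\end{equation}
\end{theorem}
\begin{proof}
The first two inequalities of \eqref{three} and \eqref{sobolev} give \eqref{kappabound}. Iterating the third gives $u\leq P^ku+\frac k2\|Hf\|$ for every $k$. By Jensen's inequality and \eqref{sobolev},
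$$
P^ku(z)\leq\Big(\sup_yP^k(z,y)\Big)^{1/2^*}\|u\|_{2^*}\leq C\Big(\sup_yP^k(z,y)\Big)^{1/2^*}\E(f)^{1/2}.
$$
The numbers $\pm1$ are not eigenvalues of $P$ on $\ell^2$, since $Pv=\pm v$ implies $|v|\leq P|v|$, hence $\en(|v|)=0$ and $v=0$. By the spectral theorem $P^k(z,\cdot)\to0$ in $\ell^2$ for each $z$. Only finitely many $z$ occur in the first inequality of \eqref{three}, so \eqref{compact} follows on taking $k$ large.
\end{proof}

We also need two estimates whose constants grow with the degree. Every transposition is a finite product of transpositions along edges, so for each fixed pair $x,y\in\Z^d_*$
\begin{equation}
\label{pair}
\|\nabla_{xy}f\|^2\leq C_{xy}\,\E(f).
\end{equation}

\begin{lemma}
\label{graded}
In every dimension there is a $C_0\geq1$ such that $\|Uf\|^2+\|Vf\|^2\leq C_0N\,\E(f)$ for all $N$ and $f\in\F_{\leq N}$.
\end{lemma}
\begin{proof}
It suffices to treat $f\in\F_n$. Fix $z$ with $p(z)>0$ and order the sites by the value of $x\cdot z$, breaking ties lexicographically. Then $s_zx\prec x$ for all $x$. Given $A=\{x_1\prec\cdots\prec x_n\}$, put $A_j=\{s_zx_1,\ldots,s_zx_j,x_{j+1},\ldots,x_n\}$. Then $A_0=A$, $A_n=s_zA$, and $A_j$ is obtained from $A_{j-1}$ by transposing $x_j$ and $s_zx_j$. The pair $(A_{j-1},x_j)$ determines $A$ and $j$, since the points already moved are exactly those that precede $x_j$. The Cauchy--Schwarz inequality therefore gives
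$$
\|\nabla_zf\|^2\leq n\sum_x\|\nabla_{x,s_zx}f\|^2.
$$
For $x\neq z$ the pair $\{x,s_zx\}$ is an edge of weight $p(z)$, and the remaining term is covered by \eqref{pair}. Now use \eqref{UVnorm}.
\end{proof}

\begin{lemma}
\label{logbound}
Let $d=2$. For every $\delta>0$ there is a $C_\delta$ such that for all $N$ and $f\in\F_{\leq N}$
$$
\|Vf\|^2\leq\delta\big(\|Uf\|^2+\|Vf\|^2\big)+C_\delta\log(N+2)\,\E(f).
$$
\end{lemma}
\begin{proof}
Again take $f\in\F_n$ with $n\leq N$. We have $\|\nabla_{xy}(f\circ s_z)\|=\|\nabla_{s_zx,s_zy}f\|$. The map $s_z$ sends the edges that do not contain $z$ to distinct edges of the same weight, and \eqref{pair} applies to the finitely many others. Hence $\E(\nabla_zf)\leq C\E(f)$. Apply \eqref{planar} and Lemma \ref{onebody} to $u(x)=\|\chi_x\nabla_zf\|$. This gives
$$
\|\chi_z\nabla_zf\|^2\leq C\log t\,\big(\E(f)+Nt^{-1}\|\nabla_zf\|^2\big).
$$
Multiply by $p(z)$, sum over $z$, and take $t=(KN)^2$. Since $Nt^{-1}\log t\leq2/K$, a large $K=K(\delta)$ proves the lemma.
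\end{proof}

\section{Radius of Convergence for Nearest Neighbor Jumps}
\label{nn}

Let $p(z)=1/(2d)$ for $|z|=1$, with $d\geq3$. Let $G(x)$ be the expected number of visits to $x$ of simple random walk started at the origin. This function is harmonic away from the origin and equals $G(0)-1$ at its neighbors. So its restriction to $\Z^d_*$ satisfies
$$
(I-P)G(x)=p(x)\big(G(0)-G(x)\big)=\frac{p(x)}{G(0)-1}\,G(x).
$$
For real, finitely supported $u$ we sum the elementary inequality
$$
\big(u(x)-u(y)\big)^2\geq\big(G(x)-G(y)\big)\Big(\frac{u(x)^2}{G(x)}-\frac{u(y)^2}{G(y)}\Big)
$$
over the edges. The result is $\sum_zp(z)u(z)^2\leq(G(0)-1)\,\en(u)$, which extends to $\ell^2$ by density. From \eqref{kappabound},
\begin{equation}
\label{kappann}
\kappa\leq2\big(G(0)-1\big).
\end{equation}
The classical values are $G(0)=1.51638\ldots$ for $d=3$ and $G(0)=1.239\ldots$ for $d=4$, see \cite{Watson} and \cite[\S5.9]{Finch}. Also $G(0)$ does not increase with $d$. Indeed it is the mean of $(1-d^{-1}\sum_i\cos k_i)^{-1}$ over the torus. An average of $d+1$ numbers is the mean of the averages obtained by omitting one of them, and $(1-t)^{-1}$ is convex. Thus $\kappa<1.033$ for $d=3$ and $\kappa<0.48$ for $d\geq4$, and Theorem \ref{series} gives the following.

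\begin{corollary}
\label{nearest}
For nearest neighbor jumps the Taylor series of $D$ at $\rho=0$ converges to $D$ for $0\leq\rho<0.968$ if $d=3$. It converges absolutely and uniformly to $D$ on $[0,1]$ if $d\geq4$.
\end{corollary}

\section{Derivation of the Convergence Radius and Error Estimates}
\label{derivation}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $\rho\in\Omega$, so that $\kappa q(\rho)<1$. By \eqref{coercivity} and \eqref{kappa},
$$
\Re\big(e^{-i\varphi}\langle T_Nf,f\rangle\big)\geq(1-\kappa q)\cos\varphi\;\E_\lambda(f),
$$
so $T_N$ is invertible by the Lax--Milgram lemma. For $f=T_N^{-1}w$ we obtain
$$
(1-\kappa q)\cos\varphi\;\E_\lambda(f)\leq|\langle f,w\rangle|=|\langle Vf,\ell\rangle|\leq\big(\kappa\,\E_\lambda(f)\big)^{1/2}\|\ell\|,
$$
and therefore
$$
|\langle T_N^{-1}w,w\rangle|\leq\frac{\kappa\|\ell\|^2}{(1-\kappa q)\cos\varphi}.
$$
By Lemma \ref{holomorphic}, every $D_{N,\lambda}$ is holomorphic on $\Omega$ and satisfies the bound \eqref{bound}. The sequence $D_{N,1/N}$ is thus locally bounded on the connected set $\Omega$, and by Lemma \ref{limit} it converges to $D$ on $(0,1)$. By Vitali's theorem it converges locally uniformly on $\Omega$. The limit is holomorphic, satisfies \eqref{bound}, and takes the value $\|\ell\|^2=D(0)$ at the origin.
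\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
By \eqref{qdisk} the disk $|\rho|<r^*$ lies in $\Omega$, which gives property 1. On the circle $|\rho|=r$ we have $q\leq r$ and $\cos\varphi\geq1/\sqrt2$. Cauchy's inequalities and \eqref{bound} give
$$
|a_j|\leq\frac{\sqrt2\,\kappa r(1+r)}{1-\kappa r}\,r^{-j}D(0)\quad\hbox{for }j\geq2,
$$
and property 2 follows by summation.

Suppose $\kappa<1$ and choose $1<t<1/\kappa$, so that $m<0$ in \eqref{sublevel}. By \eqref{bound}, $|D(\rho')|\leq C|1-\rho'|$ on the bounded set $\{q<t\}$. If $|\rho|<1$ and $|\rho'-\rho|\leq\delta|1-\rho|$ with $\delta=|m|/2$, then
$$
|\rho'|+m|1-\rho'|<1+\big(\delta-|m|(1-\delta)\big)|1-\rho|\leq1,
$$
so $\rho'$ lies in that set. Cauchy's inequality on this disk shows that $D'$ is bounded on $|\rho|<1$. Hence $\sum_jj^2|a_j|^2<\infty$ and so $\sum_j|a_j|<\infty$. The sum of the series at $\rho=1$ is $\lim_{\rho\uparrow1}D(\rho)=0=D(1)$.
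\end{proof}

\begin{proof}[Proof of Theorem \ref{truncationerror}]
The upper bound is contained in Lemma \ref{limit}. For the lower bound fix $M>N$. Let unprimed and primed symbols denote the operators \eqref{fraction} for the truncations $M$ and $N$, with the same $\lambda$. Put $\vartheta=\kappa\rho/(1+\kappa\rho)$. Since $S_n\geq H_\lambda$, we have $0\leq X_n\leq R_n\leq\kappa$. This gives $\rho X_n\leq\vartheta(I+\rho X_n)$, and also $Y_N\geq(1-\vartheta)I=(1-\vartheta)Y_N'$.

Suppose that $Y_n\geq(1-\delta)Y_n'$ with $0<\delta<1$. Then $S_n\geq(1-\delta)S_n'$, so $X_n'\geq(1-\delta)X_n$ and
$$
I+\rho X_n'\geq I+\rho X_n-\delta\rho X_n\geq(1-\delta\vartheta)(I+\rho X_n).
$$
Taking inverses, $Y_{n-1}\geq(1-\delta\vartheta)Y'_{n-1}$. After $N$ steps we find $D_{M,\lambda}\geq(1-\vartheta^{N+1})D_{N,\lambda}$. Let $\lambda\downarrow0$ and $M\to\infty$.
\end{proof}

\section{Derivation of the High Density Expansion}
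\label{derivationhigh}

This section proves Theorem \ref{borel}. Fix $\psi_0\in(\pi/2,\pi)$ and set
$$
\varepsilon=\frac{\cos(\psi_0/2)}{2(1+\kappa)}<\frac12,\qquad W_N=\Sigma\cup\{|c|<r_0/N\}.
$$
The radius $r_0\leq1/(5C_0)$ will be chosen small, with $C_0$ as in Lemma \ref{graded}. In the next lemma, constants $C$ do not depend on $n$, $N$, $\lambda$, $c$ or $r_0$, and $o(1)$ denotes a bound that tends to zero with $r_0$, uniformly in the other parameters.

\begin{lemma}
\label{induction}
If $r_0$ is small enough, then for all $N\geq1$ and $\lambda>0$ the operators \eqref{fraction} are defined and holomorphic for $c\in W_N$. For $1\leq n\leq N$ they satisfy
\begin{equation}
\label{inductionbounds}
\begin{gathered}
\|Y_{n-1}-(I+R_n)^{-1}\|\leq o(1)\leq\varepsilon,\\
|c|^{1/2}\|US_n^{-1}V^*\|\leq C,\qquad |c|^{1/2}\|VS_n^{-1}U^*\|\leq o(1).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
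We use downward induction on $n$. The hypothesis is that $Y_n$ is holomorphic and lies within distance $\varepsilon$ of a self-adjoint operator with spectrum in $[(1+\kappa)^{-1},1]$. This is true for $Y_N=I$, and it implies $\|Y_n\|\leq3/2$.

For $f\in\F_n$ write $\|f\|_c^2=\E_\lambda(f)+|c|\|Uf\|^2$. If $c=|c|e^{i\psi}\in\Sigma$, then
$$
\Re\big(e^{-i\psi/2}\langle S_nf,f\rangle\big)\geq\cos(\psi_0/2)\,\E_\lambda(f)+(2\varepsilon-\varepsilon)|c|\|Uf\|^2\geq\varepsilon\|f\|_c^2.
$$
If $|c|<r_0/N$, then $|c|\|Uf\|^2\leq\frac15\E(f)$ by Lemma \ref{graded}, and
$$
\Re\langle S_nf,f\rangle\geq\tfrac7{10}\,\E_\lambda(f)\geq\varepsilon\|f\|_c^2.
$$
In both cases $S_n$ is invertible. For unit vectors $g\in\K_{n-1}$ and $g'\in\K_n$ put
$$
f=S_n^{-1}V^*g,\qquad f^0=H_\lambda^{-1}V^*g,\qquad f'=|c|^{1/2}S_n^{-1}U^*g'.
$$
Testing each equation with its solution and using \eqref{kappa} gives $\|f\|_c\leq\sqrt\kappa/\varepsilon$, $\E_\lambda(f^0)\leq\kappa$ and $\|f'\|_c\leq1/\varepsilon$. The first of these is the second bound in \eqref{inductionbounds}. Next,
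$$
H_\lambda(f-f^0)=-c\,U^*Y_nUf,\qquad H_\lambda f'=|c|^{1/2}U^*g'-c\,U^*Y_nUf'.
$$
By \eqref{UVnorm} both right sides have norm at most $C|c|^{1/2}$. Since $\|Hh\|\leq\|H_\lambda h\|$ for all $h$, the estimate \eqref{compact} gives, for every $\delta>0$,
$$
\|V(f-f^0)\|+\|Vf'\|\leq C\delta+CC_\delta\,r_0^{1/2}.
$$
The infimum of the right side over $\delta$ is $o(1)$. This proves the third bound in \eqref{inductionbounds} and shows that $\|X_n-R_n\|\leq o(1)$. As $0\leq R_n\leq\kappa$ and $|\rho-1|<r_0$, we also have $\|\rho X_n-R_n\|\leq o(1)$. A Neumann series now shows that $I+\rho X_n$ is invertible and gives the first bound, for a choice of $r_0$ that is independent of $n$, $N$ and $\lambda$. Thus $Y_{n-1}$ satisfies the induction hypothesis.
\end{proof}

We now compare the truncations $N$ and $N-1$ on $W_N$, marking the operators of the latter with primes. Two applications of the resolvent identity give, for $1\leq n\leq N-1$,
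$$
Y_{n-1}-Y_{n-1}'=c\rho\,Y_{n-1}\big(VS_n^{-1}U^*\big)(Y_n-Y_n')\big(U(S_n')^{-1}V^*\big)Y_{n-1}'.
$$
By \eqref{inductionbounds} we can fix $r_0$ so small that $\|Y_{n-1}-Y'_{n-1}\|\leq\frac12\|Y_n-Y_n'\|$. Since $\|Y_{N-1}-Y_{N-1}'\|\leq3$, it follows that $|D_{N,\lambda}-D_{N-1,\lambda}|\leq C2^{-N}$ on $W_N$. Let $\lambda\downarrow0$ and use Vitali's theorem on the connected set $W_N$. The differences $\Delta_N=D_N-D_{N-1}$, regarded as functions of $c$, are then holomorphic on $W_N$, vanish at $c=0$, and satisfy $|\Delta_N|\leq C2^{-N}$. By Lemma \ref{limit}, the series
$$
D(1-c)=c\|\ell\|^2+\sum_{N\geq1}\Delta_N(c)
$$
is the required holomorphic extension to $\Sigma$.

Write $\Delta_N=\sum_j\Delta_{N,j}c^j$ near $c=0$. Cauchy's inequalities give $|\Delta_{N,j}|\leq C2^{-N}(N/r_0)^j$. We claim that for all $c\in W_N$
$$
\Big|\Delta_N(c)-\sum_{j<n}\Delta_{N,j}c^j\Big|\leq3C\,2^{-N}\big(2N|c|/r_0\big)^n.
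$$
If $2N|c|\leq r_0$ this follows by summing the tail of the Taylor series. Otherwise it follows by bounding each term on the left separately. Define $b_j=\sum_N\Delta_{N,j}$ for $j\geq2$ and $b_1=\|\ell\|^2+\sum_N\Delta_{N,1}$. Since $\sum_N2^{-N}N^n\leq C^nn!$, summation over $N$ gives \eqref{gevrey}. The $b_j$ are real and independent of $\psi_0$, because \eqref{gevrey} determines them from the values at $c>0$.

The last assertion of Theorem \ref{borel} is Watson's theorem, see \cite{Sokal}: a function that is holomorphic in a sector of half angle greater than $\pi/2$ and satisfies \eqref{gevrey} there equals the Borel sum of its expansion for small $c>0$. This completes the proof.

\begin{remark}
The first bound in \eqref{inductionbounds} identifies the leading coefficient as $b_1=\inf_{f\in\F_1}\{\E(f)+\|\ell+Vf\|^2\}$. For nearest neighbor jumps this equals $D(0)/(1+R)$, where $R$ is the effective resistance between $e_1$ and $-e_1$ in the punctured lattice of unit resistors. For $d=3$ one has $R\approx0.531$ and $b_1\approx0.653\,D(0)$, the classical correlation factor of the simple cubic lattice \cite{CH}.
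\end{remark}

\section{Derivation of the Estimates in Low Dimensions}
\label{derivationlow}

It remains to prove Theorem \ref{lowdim}. For $\rho_0\in[0,1]$ put $\alpha_0=\sqrt{1-\rho_0}$, $\beta_0=\sqrt{\rho_0}$ and
$$
Q(f)=\E_\lambda(f)+\|\alpha_0Uf+\beta_0Vf\|^2.
$$
Both parts of the theorem follow from an inequality
\begin{equation}
\label{LN}
\|Uf\|^2+\|Vf\|^2\leq L_N\,Q(f),\qquad f\in\F_{\leq N},
\end{equation}
with $L_N\geq1$, valid for all $\lambda>0$ and all $\rho_0$ in an interval $J$. By Lemma \ref{graded} it holds in every dimension with $J=[0,1]$ and $L_N=C_0N$. For $d=2$ it holds with $J=[0,\rho_1]$ and $L_N=C\log(N+2)$. To see this, note that $\alpha_0\|Uf\|\leq Q(f)^{1/2}+\|Vf\|$. So the left side of \eqref{LN} is at most $C_1(Q(f)+\|Vf\|^2)$, with $C_1$ depending only on $\rho_1$. Now apply Lemma \ref{logbound} with $\delta=1/(2C_1)$.

\begin{lemma}
\label{weights}
Assume \eqref{LN} and put $a=1/(20\sqrt{L_N})$. Then $\Delta_N=D_N-D_{N-1}$ extends holomorphically to the disk $|\rho-\rho_0|<a^2$, and there $|\Delta_N|\leq CL_N^2e^{-aN}$, with $C$ depending only on $\|\ell\|$.
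\end{lemma}
\begin{proof}
For $\rho$ in this disk the roots can be chosen with $|\alpha-\alpha_0|<a$ and $|\beta-\beta_0|<a$. Let $M$ multiply $\F_n$ by $e^{an}$. Then
$$
\langle MT_NM^{-1}g,g\rangle=\E_\lambda(g)+\big\langle\alpha Ug+\beta e^{-a}Vg,\ \bar\alpha Ug+\bar\beta e^{a}Vg\big\rangle.
$$
We have $|\beta e^{\pm a}-\beta_0|\leq3a$. By \eqref{LN}, each entry of the last inner product differs from $\alpha_0Ug+\beta_0Vg$ by at most $a\|Ug\|+3a\|Vg\|\leq\frac15Q(g)^{1/2}$. Therefore
$$
\Re\langle MT_NM^{-1}g,g\rangle\geq\big(1-\tfrac25-\tfrac1{25}\big)Q(g)\geq\tfrac12Q(g),
$$
and $T_N$ is invertible. If $T_Nf=w$ and $g=Mf$, then
$$
\tfrac12Q(g)\leq e^a\|\ell\|\,\|Vg\|\leq2\|\ell\|\big(L_NQ(g)\big)^{1/2}.
$$
A second use of \eqref{LN} gives
\begin{equation}
\label{decay}
\|Uf_n\|,\ \|Vf_n\|\leq4\|\ell\|L_Ne^{-an}.
\end{equation}
The same argument, with the same $a$, applies to $T_{N-1}$ and to $T_N^*$.

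For $N\geq2$ let $f=T_{N-1}^{-1}w$ and $f'=(T_N^*)^{-1}w$. Then $T_Nf=w+\alpha\beta\,V^*Uf_{N-1}$, and pairing with $f'$ gives
$$
\langle T_{N-1}^{-1}w,w\rangle-\langle T_N^{-1}w,w\rangle=\alpha\beta\,\langle Uf_{N-1},Vf'_N\rangle.
$$
By \eqref{resolventformula} and \eqref{decay}, $|D_{N,\lambda}-D_{N-1,\lambda}|\leq CL_N^2e^{-aN}$. For $N=1$ this follows from \eqref{decay} directly. These differences are holomorphic by Lemma \ref{holomorphic}, and Vitali's theorem allows us to let $\lambda\downarrow0$.
\end{proof}

We have $D=D_0+\sum_N\Delta_N$ on $J$. In the interior this is Lemma \ref{limit}. At $\rho=0$ and $\rho=1$ it holds because $D=D_0$ there and every $\Delta_N$ vanishes, by \eqref{resolventformula}. For both choices of $L_N$ there is a $\gamma>0$ with $N/(20\sqrt{L_N})\geq2\gamma\sqrt N$ for all $N$. Lemma \ref{weights} and Cauchy's inequalities show that the series may be differentiated term by term on $J$, and that
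\begin{equation}
\label{derivatives}
|(D-D_0)^{(n)}|\leq C\,400^n\,n!\sum_{N\geq1}L_N^{k}\,e^{-2\gamma\sqrt N},\qquad k=n+2.
\end{equation}

For $L_N=C_0N$ we use $N^k\leq\gamma^{-2k}(2k)!\,e^{\gamma\sqrt N}$ and $(2k)!\leq C^{n+1}(n!)^2$. This proves part 1. For $L_N=C\log(N+2)$ we use
$$
\log(N+2)\leq2\log k+\frac{2\sqrt{N+2}}{k}\leq C\log k\,\Big(1+\frac{\gamma\sqrt N}{k}\Big),
$$
which gives $L_N^k\leq(C\log k)^ke^{\gamma\sqrt N}$. The sum in \eqref{derivatives} is then at most $C^{n+1}(\log(n+2))^n$. This proves part 2.

\end{document}
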